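# A vanishing criterion for the Godbillon–Vey–Losik class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazaikin, Galaev and Gumenyuk computed the Godbillon–Vey–Losik class of a one-parameter family of Reeb foliations. We decide its vanishing for every smooth Reeb foliation. If $\varphi$ is the holonomy of the torus leaf, the class vanishes exactly when $(\varphi(x)-x)/(\varphi'(x)-1)$ extends smoothly to the fixed point. More generally, we classify the holonomy groups for which the class vanishes. We also prove that for a foliation without holonomy on a closed manifold, the class vanishes exactly when the foliation is defined by a smooth closed $1$-form.

## 1. Introduction

Smooth means $C^\infty$. Foliations are smooth, transversely oriented and of codimension one.

Over a transversal interval $J$, the second order frame bundle modulo $\mathrm O_1$ is $J\times\mathbb R^2$. A local diffeomorphism $\varphi$ lifts functorially to

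$$\tilde\varphi(x,y,z)=\Big(\varphi(x),\ y+\ln|\varphi'(x)|,\ \frac{z}{\varphi'(x)}+\frac{\varphi''(x)}{\varphi'(x)^2}\Big).\tag{1}$$

These lifts preserve $\Omega=-dx\wedge dy\wedge dz$. The *Godbillon–Vey–Losik class* $\mathrm{GVL}(\mathcal F)$ is the class of $\Omega$ in the cohomology of holonomy-invariant forms [L, BGG, BEG]. It maps to the classical Godbillon–Vey class.

Every $2$-form can be written as $\iota_W\Omega$. We therefore call a smooth vector field $W$ on $J\times\mathbb R^2$ with $\operatorname{div}W=1$ a *primitive*. The class vanishes if and only if there is a holonomy-invariant primitive.

### Previous results

Bazaikin, Galaev and Gumenyuk [BGG] studied the Reeb foliations whose holonomy is generated by a vector field $V$ with $|V|=e^{-1/|x|^\alpha}$. They proved that the class vanishes on the solid torus if and only if $\alpha\in\mathbb N$, and on $S^3$ if and only if $\alpha\in2\mathbb N$. To my knowledge these are the only Reeb foliations with holonomy infinitely tangent to the identity for which the class has been computed. The later paper [BEG] develops the theory in higher codimension.

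Bazaikin and Galaev [BG] showed that the class vanishes when there is a transverse affine connection. They deduced that it vanishes for foliations without holonomy that satisfy a Diophantine condition, and left the Liouville case open.

### New results

By a *Reeb foliation* we mean any smooth foliation of $D^2\times S^1$ or $S^3$ homeomorphic to the standard one. Let $x$ be a transverse coordinate vanishing on the torus leaf.

On the solid torus, the holonomy is generated by a contraction $\varphi$ of $x\ge0$. On $S^3$ it is generated by $\varphi_+$ and $\varphi_-$, where $\varphi_\pm$ contracts $\pm x>0$ and is the identity on the other side. In that case put $\varphi=\varphi_+\circ\varphi_-$. Let $V$ be the Szekeres vector field of $\varphi$, defined separately on each side of $0$ (see §2). In general $V$ is only $C^1$ at $0$.

**Theorem 1.** *For every Reeb foliation $\mathcal R$ of $D^2\times S^1$ or $S^3$, the following are equivalent.*

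* (a) $\mathrm{GVL}(\mathcal R)=0$.
* (b) *The function $(\varphi(x)-x)/(\varphi'(x)-1)$ is defined for small $x\ne0$ and extends smoothly to $0$.*
* (c) *The function $V/V'$ is defined for small $x\neq0$ and extends smoothly to $0$.*

*On $S^3$, the extension is required to be smooth across $0$.*

For $|V|=e^{-1/|x|^\alpha}$ we have $V/V'=\operatorname{sgn}(x)|x|^{\alpha+1}/\alpha$, so both theorems of [BGG] follow at once. Further examples are in §9.

Theorem 1 comes from a statement about arbitrary germs. We work at $0$ in either $\mathbb R$ or $[0,\infty)$, and write $\mathcal E$ for the ring of smooth germs. Thus $f\in(f')$ means that $f=rf'$ for some $r\in\mathcal E$. Germs of diffeomorphisms are smooth, fix $0$ and preserve orientation. For a group $G$ of such germs, write $\mathrm{GVL}(G)=0$ if there is a primitive that each element of $G$ preserves over some neighbourhood of $0$.

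**Theorem 2.** *For any germ of diffeomorphism $\varphi=\mathrm{id}+\delta$, the following are equivalent.*

* (i) $\mathrm{GVL}(\langle\varphi\rangle)=0$.
* (ii) $\delta\in(\delta')$.
* (iii) *$\varphi$ is the time-one map of a smooth vector field $V$ with $V(0)=0$ and $V\in(V')$.*

**Theorem 3.** *A group $G$ of germs satisfies $\mathrm{GVL}(G)=0$ if and only if at least one of the following holds.*

* (A) *There is $V\in\mathcal E$ with $V(0)=0$ and $V\in(V')$ such that, on each side of $0$, every element of $G$ belongs to the flow of $V$.*
* (B) *For some integer $k\ge1$, $G$ is smoothly conjugate to a subgroup of*
$$\mathcal A_k=\{x\mapsto\lambda x(1+cx^k)^{-1/k}:\ \lambda>0,\ c\in\mathbb R\}.$$

Thus, if $\mathrm{GVL}(\mathcal F)=0$, every leaf of $\mathcal F$ has holonomy group of type (A) or (B). For a compact leaf, this condition is equivalent to the vanishing of the class on some neighbourhood of the leaf. Indeed, the foliation near a compact leaf is defined by finitely many charts with transition maps in the holonomy group.

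**Theorem 4.** *Let $\mathcal F$ be a foliation without holonomy on a closed connected manifold. Then $\mathrm{GVL}(\mathcal F)=0$ if and only if $\mathcal F$ is defined by a smooth nonsingular closed $1$-form.*

There are smooth circle diffeomorphisms with irrational rotation number that are not smoothly conjugate to a rotation [A, H]. Their suspensions have no holonomy, but have nonzero class. So the Morita–Tsuboi vanishing theorem [MT] fails for $\mathrm{GVL}$. Theorem 4 settles the case left open in [BG] for the class on second order frames. We do not treat the variant on infinite order frames.

The vector field formulation, and the first integrals and cut-off used in §6, come from [BGG]. The main new step is to read invariance as a singular linear differential equation for $\delta$, and to prove a division property for flat solutions of such equations (Lemma 3).

## 2. Preliminaries

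A function is *flat* if its Taylor series at $0$ vanishes. We call $\varphi=\mathrm{id}+\delta$ flat if $\delta$ is flat. The *order* of $\varphi$ is the order of vanishing of $\delta$. We use the following classical results for germs.

* **Szekeres–Kopell** ([Sz, K]; see [E, §1]). Suppose $\varphi$ has no fixed point in $x>0$. Then on $x\geq0$ it is the time-one map of a unique $C^1$ vector field $V$, its *Szekeres field*. This field is smooth on $x>0$. Every germ commuting with $\varphi$ belongs, on $x\geq 0$, to its flow $\varphi_s$.
* **Sternberg** [St]. If $\varphi'(0)\ne1$, then $\varphi$ is smoothly linearizable.
* **Takens** [T]. If $\varphi$ has finite order $m\geq 2$, it is the time-one map of a smooth vector field vanishing to order $m$.

If $\varphi'(0)=1$, the Szekeres field has $V'(0)=0$. The identity $\delta=\int_0^1V\circ\varphi_s\,ds=V\int_0^1\varphi_s'\,ds$ then gives

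$$V\sim\delta\qquad(x\to0).\tag{2}$$

Let $W=A\partial_x+B\partial_y+C\partial_z$ be a primitive, and put $F=B-zA$. Then

$$A_x+zA_y+F_y+C_z=1.\tag{3}$$

If $\varphi$ preserves $W$, then (1) gives $A\circ\tilde\varphi=\varphi'A$ and $B\circ\tilde\varphi=B+A\varphi''/\varphi'$. Combining these, and writing out the third component, we get

$$F\circ\tilde\varphi=F,\qquad C\circ\tilde\varphi=\frac C{\varphi'}+\Big(\frac{\varphi'''-z\varphi''}{\varphi'^2}-\frac{2\varphi''^2}{\varphi'^3}\Big)A.\tag{4}$$

Fix $(y,z)$, and let $\mathfrak a$ be the ideal $(\delta,\delta',\delta'')$ of $\mathcal E$. Then

$$\tilde\varphi(x,y,z)-(x,y,z)\equiv(\delta,\ \delta',\ \delta''-z\delta')\pmod{\mathfrak a^2}.$$

Taylor's formula with integral remainder turns (4) into

$$F_x\delta+(F_y-zF_z)\delta'+F_z\delta''\in\mathfrak a^2,\tag{5}$$

$$C_x\delta+(C+C_y-zC_z)\delta'+(C_z+zA)\delta''-A\delta'''\in\mathfrak a^2.\tag{6}$$

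An element of $\mathfrak a^2$ has the form $e_0\delta+e_1\delta'+e_2\delta''$ with $e_i\in\mathfrak a$. So (5) and (6) are *exact homogeneous linear equations* for $\delta$. Their coefficients are smooth, and agree with the displayed ones modulo $\mathfrak a$.

## 3. Flat solutions of singular linear equations

Statements about $x>0$ apply to $x<0$ by reflection.

**Lemma 1.** *Suppose a nonzero flat germ $f$ satisfies $\sum_{j=0}^{n+1}c_jf^{(j)}=0$ with $c_j\in\mathcal E$. Then $c_{n+1}=O(x^2)$.*

*Proof.* We may assume $f$ is a nonzero germ on $x>0$. If the conclusion fails, then $|c_{n+1}|\ge cx$ for some $c>0$. The vector $Y=(f,\dots,f^{(n)})$ then satisfies $|Y'|\le K|Y|/x$ for some $K$. So $x^{-2K}|Y|^2$ is nonincreasing. It tends to $0$ as $x\to0^+$, so it vanishes identically, a contradiction. ∎

**Lemma 2.** *Let $f$ be smooth on $x>0$, not identically zero near $0$, and $O(x^N)$ for all $N$. Suppose $f=rf'$ with $r\in\mathcal E$. Then for small $x>0$ we have $f\neq0$, $|f|$ is increasing, and $0<r=O(x^2)$. Moreover, for all $j\ge0$ and $\eta>0$,*

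$$f^{(j)}\sim f/r^j,\qquad f^{(j)}=O(|f|^{1-\eta}),\qquad f^{(j)}=o(r).$$

*In particular, $f$ extends to a smooth flat function on $x\ge0$.*

*Proof.* The function $f$ vanishes at each of its critical points. If $f(x_1)=0$, considering the maximum of $|f|$ on $(0,x_1]$ shows that $f\equiv0$ there. Hence $f$, $f'$ and $r$ have no zeros, $|f|$ increases, and $r>0$. If $r\ge cx$ with $c>0$, then $|f|x^{-1/c}$ would be nonincreasing, which contradicts the decay of $f$. So $r=O(x^2)$.

By induction, $f^{(j)}=s_jf/r^j$, where $s_0=1$ and $s_{j+1}=(1-jr')s_j+rs_j'$. Each $s_j$ is smooth with $s_j(0)=1$. Finally, $(\ln(|f|^\eta/r))'=(\eta-r')/r>0$ near $0$. Thus $1/r=O(|f|^{-\eta})$ for every $\eta>0$, and the estimates follow. ∎

**Lemma 3.** *Let $n\ge1$, and let $f\in\mathcal E$ be a flat solution of*

$$b\,f^{(n+1)}=f^{(n)}-\sum_{j<n}a_jf^{(j)},\qquad a_j,b\in\mathcal E.\tag{7}$$

*Then $f\in(f')$. Moreover, $bf^{(n+1)}/f^{(n)}\to1$ on each side of $0$ on which $f$ is a nonzero germ.*

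*Proof.* Assume $f\neq0$, so that $b=O(x^2)$ by Lemma 1. Put $Y=(f,\dots,f^{(n-1)})$, $g=f^{(n)}$ and $a=(a_0,\dots,a_{n-1})$. Then

$$Y'=NY+ge,\qquad bg'=g-\langle a,Y\rangle,$$

where $N$ is the shift matrix and $e$ is the last basis vector. In Steps 1 and 2, assume that $f$ is a nonzero germ on $x>0$.

*Step 1: for small $x>0$ we have $g\neq0$ and $b>0$, and $Y/g\to0$.* We use a cone argument, as in invariant manifold theory. Take any $L>2\sup|a|$, and choose $\varepsilon$ so that $(1+L)|b|<\frac12$ on $[0,\varepsilon]$.

At points where $g\ne0$ and $|g|\ge L|Y|$, we have $bg'/g\ge\frac12$. In particular $b\ne0$ there. At points where $|g|=L|Y|\ne0$, we have

$$b\,\Big(\ln\frac{|g|}{|Y|}\Big)'\ge\frac12-(1+L)|b|>0.\tag{8}$$

Let $(c,d)$ be a component of $S=\{x\in(0,\varepsilon):|g|>L|Y|\}$. The sign of $b$ is constant on it.

Suppose $b<0$ there. Then $|g|$ decreases, so $g(c)\ne0$. Hence $c>0$, $|g(c)|=L|Y(c)|$ and $b(c)<0$. By (8), $|g|<L|Y|$ just to the right of $c$, a contradiction.

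So $b>0$ and $|g|$ increases, whence $g(d)\neq0$. If $d<\varepsilon$, then (8) gives $|g|<L|Y|$ just to the left of $d$, again a contradiction.

Thus $S=(c,\varepsilon)$ for some $c\in[0,\varepsilon]$. If $c>0$, then $|Y'|\le(1+L)|Y|$ on $[0,c]$. Since $Y(0)=0$, Gronwall's inequality would give $f\equiv0$ there. So $c=0$. As $L$ can be arbitrarily large, Step 1 follows. It also gives $bg'/g=1-\langle a,Y/g\rangle\to1$.

*Step 2: $Q=Y/g$ extends smoothly to $x\ge0$.* We have

$$bQ'=\Phi(x,Q):=-Q+\langle a,Q\rangle Q+b(NQ+e).\tag{9}$$

It suffices to show that all derivatives of $Q$ are bounded near $0$. Let $m\geq1$ and $v=Q^{(m)}$, and assume the lower derivatives are bounded. Differentiating (9) $m-1$ times shows that $bv$ is bounded. Differentiating $m$ times gives

$$bv'=Mv+R,\qquad M=\partial_Q\Phi(x,Q)-mb'I\to-I,\qquad|R|\le K,$$

for some constant $K$. Near $0$ we have $\|M+I\|\le\frac14$ and $|b'|\le\frac14$. Hence $b|v|'\le-\frac12|v|$ wherever $|v|>4K$.

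If $|v(x_0)|>4K$ at such a small $x_0$, this inequality persists on $(0,x_0]$. There we get $(\ln(b|v|))'\le-1/(4b)$. Since $\int_0dx/b=\infty$, this forces $b|v|\to\infty$ as $x\to0$, a contradiction. So $v$ is bounded.

*Step 3: conclusion.* Rewrite (9) as

$$Q=\langle a,Q\rangle Q+b(NQ+e)-bQ'.$$

Since $Q(0)=0$ and $b=O(x^2)$, each Taylor coefficient of $Q$ is determined by the lower ones. If $f$ is a nonzero germ on both sides, the two one-sided functions $Q$ therefore join smoothly. If $f$ vanishes on one side, extend $Q$ smoothly to that side in any way.

In all cases $Y=gQ$ with $Q$ smooth. The last component reads $\beta f^{(n)}=f^{(n-1)}$ with $\beta\in\mathcal E$. For $n=1$ this is the assertion. For $n>1$ it is an equation of the form (7) with $n-1$ in place of $n$, and we conclude by induction. ∎

## 4. Proof of Theorem 2: (i) implies (ii)

Let $P$ be the plane $x=0$. We call the line $y=z=0$ the *axis*.

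**Proposition 4.** *Suppose a primitive $W$ is preserved by a flat germ other than the identity.*

1. *The functions $A,A_x,F_z,F_{xz}$ vanish on $P$, and $F_y+C_z=1$ on $P$.*
2. *Every flat germ $\mathrm{id}+\delta$ preserving $W$ satisfies $\delta=r\delta'$ with $r\in\mathcal E$.*
3. *There is $b_0\in\mathcal E$, depending only on $W$, such that $r\sim b_0$ on each side on which $\delta$ is a nonzero germ.*

*Proof.* For a flat germ, the ideal $\mathfrak a$ consists of flat functions. Apply Lemma 1 to (5) and (6) for every $(y,z)$. This gives the vanishing in part 1, and (3) gives the identity.

At least one of $F_y$ and $C_z$ is therefore nonzero at the origin. Restrict to the axis.

* If $F_y\neq0$ at the origin, (5) takes the form (7) with $n=1$. Put $b_0=-F_z/F_y$.
* Otherwise, (6) takes the form (7) with $n=2$. Put $b_0=A/C_z$.

In both cases $b-b_0\in\mathfrak a$. Lemma 3 gives part 2.

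On a side where $\delta$ is a nonzero germ, Lemmas 3 and 2 give $b\sim\delta^{(n)}/\delta^{(n+1)}\sim r$. Elements of $\mathfrak a$ are $o(r)$ by Lemma 2. Hence $b_0\sim r$. ∎

This proves (i)⇒(ii) for flat germs. If $\delta$ has finite order, (ii) holds automatically.

## 5. Proof of Theorem 2: (ii) implies (iii)

If $\varphi$ has finite order, the theorems of Sternberg and Takens give a smooth generating field $V$ of finite order. Such a field satisfies $V\in(V')$.

Now let $\delta=r\delta'$ be flat. On each side, Lemma 2 shows that $\delta$ is identically zero or has no zeros. Let $V$ be $0$ in the first case and the Szekeres field in the second. We will show that

$$V=\delta e^h\quad\text{with $h$ smooth and flat.}\tag{10}$$

Then $V$ is smooth and $V=\dfrac{r}{1+rh'}V'$, which is (iii). The argument is in the spirit of Sergeraert's proof that non-oscillating contractions have smooth Szekeres fields [Se, Theorem 3.1].

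Since $h$ is to be flat, we can treat each side separately. Work on $x>0$ with $\delta\ne0$.

We may assume $\delta<0$. Indeed, write $\varphi^{-1}=\mathrm{id}+\bar\delta$, so that $\bar\delta\circ\varphi=-\delta$. Then $\bar\delta=\bar r\bar\delta'$ with $\bar r\circ\varphi=r\varphi'$. Also $-\delta/\bar\delta=1+\int_0^1\delta'(x+s\bar\delta)\,ds$ is $1$ plus a flat function. So (10) for $\varphi^{-1}$ implies (10) for $\varphi$.

Let $O_a$ be the space of functions that are $O(|\delta|^{a-\eta})$ as $x\to0^+$ for every $\eta>0$. By Lemma 2, all derivatives of $\delta$ lie in $O_1$. Since $|\delta|$ increases and $\sum_{i\ge0}|\delta(\varphi^i(x))|=x$, we have, for $a>0$,

$$f\in O_{a+1}\ \Longrightarrow\ \sum_{i\ge0}f\circ\varphi^i\ \text{ converges uniformly near $0$ and lies in }O_a.\tag{11}$$

Put $h=\ln(V/\delta)$. It is smooth on $x>0$, and tends to $0$ by (2). From $V\circ\varphi=\varphi'V$ and Taylor's formula,

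$$h-h\circ\varphi=\gamma:=\ln\frac{\delta\circ\varphi}{\varphi'\delta}=\ln\Big(1+\frac{\delta}{\varphi'}\int_0^1(1-s)\,\delta''(x+s\delta)\,ds\Big).$$

Since $0<x+s\delta\le x$, the function $\gamma$ and all its derivatives lie in $O_2$. Hence $h=\sum_i\gamma\circ\varphi^i\in O_1$.

Let $m\ge1$, and suppose $h^{(j)}\in O_1$ for $j<m$. Then $V^{(j)}\in O_1$ for $j<m$. The operator $D=V\,d/dx$ commutes with composition by $\varphi$, and

$$D^mf=V^mf^{(m)}+\sum_{1\le j<m}p_{mj}f^{(j)}.$$

Here $p_{mj}$ is a homogeneous polynomial of degree $m$ in $V,\dots,V^{(m-1)}$, so $p_{mj}\in O_m$. Thus $D^m\gamma\in O_{m+2}$. By (11) we may differentiate termwise, and

$$D^mh=\sum_i(D^m\gamma)\circ\varphi^i\in O_{m+1}.$$

It follows that $V^mh^{(m)}\in O_{m+1}$, so $h^{(m)}\in O_1$ by (2). By induction, all derivatives of $h$ tend to $0$. This proves (10). ∎

## 6. Construction of primitives

Suppose $V$ has no zeros on one side of $0$. On that side, the lift (1) of $t=\int dx/V$ gives volume-preserving coordinates

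$$t,\qquad u=y-\ln|V|,\qquad w=zV-V'.$$

In these coordinates,

$$\partial_t=V\partial_x+V'\partial_y+(V''-zV')\partial_z,\qquad\partial_u=\partial_y,\qquad\partial_w=V^{-1}\partial_z.\tag{12}$$

By functoriality, a map $t\mapsto\mu t+\tau$ with $\mu>0$ lifts to

$$(t,u,w)\mapsto(\mu t+\tau,\ u+\ln\mu,\ w/\mu).\tag{13}$$

Fix a smooth function $\nu$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

**Proposition 5.** *Every group of type (A) satisfies $\mathrm{GVL}(G)=0$.*

*Proof.* It suffices to find a primitive invariant under the flow of $V$. Elements of $G$ then preserve it off $P$, and on $P$ by continuity.

If $V=0$, take $W=z\partial_z$. If $V'(0)\ne0$, take the same field in a coordinate that linearizes $V$.

In the remaining cases, write $V=qV'$. Then $q(0)=0$. Also $q'(0)=1/m$ if $V$ has finite order $m\ge2$, and $q'(0)=0$ if $V$ is flat. Call a side *active* if $V$ is a nonzero germ on it. On an active side, near $0$, none of

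$$V,\qquad V',\qquad q,\qquad V''=(1-q')V/q^2$$

vanishes. In the flat case this follows from Lemma 2.

*Definition of $W$ on an active side.* Let $\sigma$ be the sign of $-V'$ there. Since $V''\neq0$, the formula

$$\Lambda(-V'(x))=\ln|V(x)|$$

defines a smooth function $\Lambda(w)$ for small $\sigma w>0$. Choose a smooth function $\Psi$ on the half-line $\sigma w>0$ with $\Psi'=\Lambda$ for small $|w|$. The function

$$H(u,w)=\nu(\sigma we^u)\Psi(w),$$

extended by zero to $\sigma w\le0$, is smooth on $\mathbb R^2$. Put

$$W=(u+H_w)\partial_u-H_u\partial_w.$$

This field has divergence $1$ and commutes with $\partial_t$.

*Smoothness along $P$.* Fix $p\in P$. As we approach $p$, we have $w\to0$ and $\sigma we^u=e^y(1-qz)/|q|\to\infty$. So near $p$,

$$W=(u+\Lambda(w))\,\partial_y.$$

Consider the smooth field

$$Z=q^2\partial_x+q\partial_y+(1-q'-qz)\partial_z.$$

On active sides, $Z=(q^2/V)\partial_t$ by (12), so $u$ and $w$ are first integrals of $Z$. On $P$, the field $Z$ is the nonzero constant field $(1-q'(0))\partial_z$. Hence the orbit of $p$ crosses the plane $z=0$ transversally.

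By the implicit function theorem, following $Z$ defines a smooth map $(x,y,z)\mapsto(x_*,y_*,0)$ on a full neighbourhood of $p$. It preserves each side, because $P$ is invariant. On an active side,

$$w=-V'(x_*),\qquad u=y_*-\ln|V(x_*)|,$$

so $u+\Lambda(w)=y_*$. Thus near $p$, on every active side, $W$ equals the same smooth field $y_*\partial_y$.

This completes the proof unless there is a side on which $V=0$. In that case, extend the components $B$ and $C$ smoothly to that side [See], and put $A=\int_0^x(1-B_y-C_z)\,dx$. On the active side this agrees with the original $A$, which vanishes on $P$. On the other side, invariance imposes no condition. ∎

In particular (iii)⇒(i), and **Theorem 2 is proved.**

**Proof of Theorem 1.** An arbitrarily short transversal through the torus meets every leaf. The holonomy pseudogroup on it is generated by $\varphi$, or by $\varphi_\pm$ in the case of $S^3$ (see [BGG, §2]). A primitive is preserved by both $\varphi_\pm$ exactly when it is preserved by $\varphi_+\circ\varphi_-$. So (a) is condition (i) of Theorem 2. Since $\delta$ vanishes only at $0$, (b) is condition (ii).

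By uniqueness of the Szekeres field, (iii) implies (c). Conversely, assume (c). If $\varphi$ has finite order, $V$ is smooth by the theorems of Sternberg and Takens. If $\varphi$ is flat, $V$ is smooth by (2) and Lemma 2. So (iii) holds. ∎

**Proposition 6.** $\mathrm{GVL}(\mathcal A_k)=0$.

*Proof.* Take $V=x^{k+1}$, so that $t=-1/(kx^k)$ and $w=-x^k(k+1-xz)$. The group $\mathcal A_k$ acts affinely in $t$. For $x\neq0$, put

$$W=w\partial_w-\frac{k+1}{k}\cdot\frac{\nu(|w|e^u)}{w}\,\partial_t.$$

This field is smooth, has divergence $1$, and is invariant under (13). Near each point of $P$, the quantity $|w|e^u=e^y|k+1-xz|/|x|$ exceeds $2$. There (12) gives

$$W=z\partial_z+\frac{k+1}{k}\cdot\frac{x\partial_x+(k+1)\partial_y-z\partial_z}{k+1-xz},$$

which is smooth across $P$. ∎

## 7. Proof of Theorem 3

Propositions 5 and 6 prove sufficiency. Conversely, let $G$ preserve a primitive $W$.

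### Case I: $G$ contains a flat germ $\varphi\ne\mathrm{id}$

We may assume that $\varphi=\mathrm{id}+\delta$ is nontrivial on $x>0$. Let $\mathrm{id}+\delta_1$ and $\mathrm{id}+\delta_2$ be flat elements of $G$ that are nontrivial on $x>0$. Proposition 4(3) and l'Hôpital's rule give

$$\delta_1/\delta_1'\sim\delta_2/\delta_2',\qquad\ln|\delta_1|\sim\ln|\delta_2|\qquad(x\to0^+).\tag{14}$$

*No element $g\in G$ has $g'(0)\ne1$.* Otherwise, by Sternberg's theorem, we may assume $g(x)=\lambda x$ with $0<\lambda<1$. Let $r=\delta/\delta'$. Applying (14) to $\varphi$ and $g^{-1}\varphi g$ gives $r(\lambda x)/\lambda\sim r(x)$. The positive function $\rho=r/x^2$ then satisfies $\rho(\lambda x)/\rho(x)\to1/\lambda>1$. This is impossible, because $\rho$ is bounded by Lemma 2.

*No element has finite order $m\ge2$.* Suppose $g(x)=x+cx^m+\cdots$ lies in $G$, with $c\ne0$. Then

$$\tilde g(x,0,0)=\big(x+O(x^m),\ \ mcx^{m-1}+O(x^m),\ \ m(m-1)cx^{m-2}+O(x^{m-1})\big).$$

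By Proposition 4(1), we can write $F=F_0(y)+xF_1(y)+x^2F_2(x,y,z)$. On the axis, therefore,

$$0=F\circ\tilde g-F=F_0'(0)\,mcx^{m-1}+O(x^m).$$

So $F_0'(0)=0$, and hence $C_z(0,0,z)=1$ for all $z$. On the axis this gives

$$C\circ\tilde g-C=m(m-1)cx^{m-2}+O(x^{m-1}).$$

But $A=O(x^2)$, so (4) gives $C\circ\tilde g-C=O(x^{m-1})$, a contradiction.

Thus every element of $G$ is flat.

*The group $G$ is abelian on each side.* By symmetry, consider $x>0$. Let $\varphi_i=\mathrm{id}+\delta_i\in G$, for $i=1,2$, be nontrivial there. Passing to inverses, we may assume $\delta_i<0$. By Lemma 2 and (14),

$$|\varphi_1\varphi_2(x)-\varphi_2\varphi_1(x)|\le|\delta_2(x)|\sup_{[0,x]}|\delta_1'|+|\delta_1(x)|\sup_{[0,x]}|\delta_2'|=O(|\delta_1(x)|^{3/2}).$$

So the displacement of $(\varphi_2\varphi_1)^{-1}\varphi_1\varphi_2$ is $O(|\delta_1|^{3/2})$. By (14), this commutator must be trivial on $x>0$.

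A group is not the union of two proper subgroups. Hence some element of $G$ is nontrivial on every side on which $G$ is nontrivial. Theorem 2 provides a smooth field $V\in(V')$ generating that element. By the Szekeres–Kopell theorem, (A) holds.

### Case II: the identity is the only flat element of $G$

Let $G_1=\{g\in G:g'(0)=1\}$. We first show that $G_1$ is abelian.

For an element of order $m\ge4$, we have $\mathfrak a^2\subset(x^m)$. Compare coefficients on the axis.

* The coefficients of $x^{m-2}$ and $x^{m-1}$ in (5) give $F_z=0$ and $F_y=-(m-1)F_{xz}$ at the origin.
* The coefficients of $x^{m-3}$ and $x^{m-2}$ in (6) give $A=0$ and $C_z=(m-2)A_x$ at the origin.

Substituting in (3), we obtain

$$(m-1)(A_x-F_{xz})(0,0,0)=1.$$

So at most one order $m\ge4$ occurs in $G$.

The commutator of germs of orders $j,l\ge2$ has order at least $j+l-1$, with equality if $j\ne l$. If $f,g\in G_1$ did not commute, then $[f,g],[f,[f,g]],\dots$ would have strictly increasing finite orders. Hence $G_1$ is abelian.

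If $G_1$ is trivial, then $G$ is abelian. Linearize a nontrivial element, if there is one. A smooth germ commuting with a linear contraction is linear, so (B) holds.

Otherwise, let $V$ be the Takens field of some $\varphi\in G_1\setminus\{\mathrm{id}\}$, and let $k+1\ge2$ be its order. By the Szekeres–Kopell theorem, $G_1$ lies in the flow of $V$ on each side. If $G=G_1$, this is (A).

Suppose finally that $G\neq G_1$. For $g\in G$, the germ $g\varphi g^{-1}\in G_1$ is the time-one map of $g_*V$. By uniqueness of the Szekeres field, $g_*V$ is a constant multiple of $V$ on each side. Comparing leading terms gives

$$g_*V=g'(0)^{-k}V.\tag{15}$$

Choose a coordinate in which some element of $G$ is $x\mapsto\lambda x$ with $\lambda<1$. By (15), the smooth function $V/x^{k+1}$ is invariant under this map, so it is constant. Integrating (15) now gives

$$g(x)^{-k}=g'(0)^{-k}(x^{-k}+c)$$

on each side, for every $g\in G$. The constant $c$ is the same on both sides because $g$ is smooth. So $G\subset\mathcal A_k$. ∎

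## 8. Proof of Theorem 4

If $\mathcal F$ is defined by a closed form, it has a transverse atlas whose transition maps are translations. Then $z\partial_z$ is an invariant primitive.

For the converse we use three classical results.

* **Novikov** ([N]; see also [MT]). The holonomy pseudogroup of $\mathcal F$ is equivalent to that of a finitely generated free abelian group $\Gamma\subset\mathrm{Diff}^\infty_+(\mathbb R)$ acting freely.
* **Denjoy** (see [H]). A $C^2$ circle diffeomorphism $f$ with irrational rotation number is minimal.
* **Herman** [H, Chapter VII]. For such an $f$, we have $f^{q_i}\to\mathrm{id}$ in $C^1$, where the $q_i$ are the denominators of the convergents of the rotation number.

It suffices to find a smooth, nowhere zero, $\Gamma$-invariant vector field $V$ on $\mathbb R$. Then $dx/V$ gives the required closed form.

This is immediate if $\Gamma$ has rank at most one. Otherwise, conjugate one generator to the unit translation. A second generator induces a circle diffeomorphism without periodic points. So $\Gamma$ acts minimally, and it contains elements $\mathrm{id}+\delta_i$ with $\delta_i$ nowhere zero and $\delta_i\to0$ in $C^1$.

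Let $W$ be a $\Gamma$-invariant primitive, and write $j\delta=(\delta,\delta',\delta'')$.

**Claim.** *There are a compact interval $J$ with nonempty interior, a number $\eta>0$ and a smooth function $\Theta$ such that every diffeomorphism $\mathrm{id}+\delta$ preserving $W$ satisfies*

$$\delta'''=\Theta(x,j\delta)\quad\text{at all }x\in J\text{ with }|j\delta(x)|<\eta.\tag{16}$$

If $A(x_0,y_0,z_0)\ne0$ at some point, solve the second equation of (4) for $\varphi'''$ on the line $(x,y_0,z_0)$, for $x$ near $x_0$.

If $A\equiv0$, neither equation of (4) involves $\delta'''$. Their derivatives with respect to $\delta''$ at $j\delta=0$ are $F_z$ and $C_z$. If one of these is nonzero somewhere, solve for $\delta''$ by the implicit function theorem and differentiate once.

In the remaining case, (3) gives $F=y+F_0(x)$. Then $\ln(1+\delta')=F_0(x)-F_0(x+\delta)$, and we differentiate twice. This proves the claim.

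The identity preserves $W$, so $\Theta(x,0)=0$. After shrinking $\eta$, we therefore have $|(j\delta)'|\le K|j\delta|$ wherever (16) applies. By the mean value theorem, there are $x_i\in J$ with $j\delta_i(x_i)\to0$. Gronwall's inequality and continuity then give

$$0<\varepsilon_i:=\max_J|j\delta_i|\to0.$$

By (16), the functions $\delta_i/\varepsilon_i$ are bounded in $C^3(J)$. A subsequence converges in $C^2(J)$ to some $V\not\equiv0$. This limit solves the linear equation $V'''=\partial_{j\delta}\Theta(x,0)\cdot jV$, so it is smooth.

For $g\in\Gamma$, commutativity gives $g(x+\delta_i(x))-g(x)=\delta_i(g(x))$. Dividing by $\varepsilon_i$ and passing to the limit, we get

$$g'V=V\circ g\quad\text{on }J\cap g^{-1}J.$$

The $\Gamma$-translates of the interior of $J$ cover $\mathbb R$. Hence $V$ extends to a smooth $\Gamma$-invariant field on $\mathbb R$. Its zero set is closed, invariant and proper, so it is empty by minimality. ∎

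## 9. Consequences of Theorem 1

**The class detects gluing.** On $S^3$, take $|V|=e^{-a/x^\alpha}$ for $x>0$ and $|V|=e^{-b/|x|^\beta}$ for $x<0$, with all parameters positive. The class vanishes if and only if $\alpha=\beta\in2\mathbb N$ and $a=b$. On each component separately, the constant $a$ or $b$ can be removed by rescaling $x$.

**The rate of contraction does not determine the class.** On the solid torus, the class vanishes for $|V|=x^\beta e^{-1/x}$ with any real $\beta$, because $V/V'=x^2/(1+\beta x)$. It is nonzero for $|V|=(1+x^s)e^{-1/x}$ with any non-integer $s>0$, because

$$V/V'=x^2-sx^{s+3}+o(x^{s+3}).$$

For $|V|=\exp(-\exp|x|^{-\alpha})$ the ratio $V/V'$ is flat. So the class vanishes for every $\alpha>0$, both on the solid torus and on $S^3$.

**Non-smooth Szekeres fields.** Sergeraert [Se] constructed a smooth flat contraction whose Szekeres field is not $C^2$. By Theorem 2, every foliation having such a germ in its holonomy has nonzero class.

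**Generic non-vanishing.** Let $\mathcal C$ be the space of $\delta\in C^\infty[0,1]$ that are flat at $0$, negative on $(0,1]$, and satisfy $\delta'>-1$. It is a $G_\delta$ subset of a Fréchet space, hence a Baire space. The Reeb component with holonomy $\mathrm{id}+\delta$ has nonzero class for a residual set of $\delta\in\mathcal C$.

Indeed, by Theorem 1(b), vanishing forces $\delta$ into one of the closed sets $\mathcal C_n=\{\delta'\le0\text{ on }[0,1/n]\}$. To see that these are nowhere dense, take a bump function $0\le\chi\le1$ supported in $(1,3)$ with $\chi(2)=1$. Put

$$\delta_\varepsilon(x)=\delta(x)\big(1-\theta_\varepsilon\,\chi(x/\varepsilon)\big),$$

where $\theta_\varepsilon\in(0,1)$ is so close to $1$ that $\delta_\varepsilon(2\varepsilon)>\delta_\varepsilon(\varepsilon)$. By flatness, $\delta_\varepsilon\to\delta$ in $C^\infty$ as $\varepsilon\to0$. For small $\varepsilon$ we have $\delta_\varepsilon\in\mathcal C\setminus\mathcal C_n$.
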